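\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\DD}{\mathbb D}

\begin{document}

\title[The Chern-Ricci flow at finite time singularities]
{The diameter of the Chern-Ricci flow at finite time singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the diameter of a compact manifold can tend to infinity in finite time along the Chern-Ricci flow. This happens in every complex dimension $n\ge4$, and on projective manifolds when $n\ge5$. The total volume in the examples stays bounded below, a condition under which the K\"ahler-Ricci flow has bounded diameter. We also find the threshold for this behavior, up to logarithmic factors. In every dimension, the diameter stays bounded up to the singular time $T$ if the volume form decays slightly more slowly than $\exp(-1/(T-t))$, and in particular if the Chern scalar curvature is $O((T-t)^{-b})$ for some $b<2$. The upper bound rests on a Green-weighted trace estimate on holomorphic discs and on a comparison of the flow with its rescalings in time.
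\end{abstract}

\maketitle

\section{Introduction}

In the analytic Minimal Model Program \cite{ST17}, a finite time singularity of the K\"ahler-Ricci flow is expected to contract or collapse the manifold onto a compact metric space. The first thing to prove is that the diameter stays bounded. This was done by Perelman for Fano manifolds in the anticanonical class \cite{SeT08}, by Song--Weinkove for contractions of exceptional divisors \cite{SW13}, and in \cite{SSW13,FZ17} for projective bundles and certain Fano bundles.

By estimating Green functions, Guo--Phong--Song--Sturm \cite{GPSS24} bounded the diameter at every finite time singularity of the K\"ahler-Ricci flow at which the total volume does not tend to zero. For recent work on diameter bounds and metric limits in the K\"ahler case, see \cite{JS26,ZZ26}.

Let $(X,\omega_0)$ be a compact connected Hermitian manifold of complex dimension $n$. The Chern-Ricci flow of Gill \cite{Gill11} and Tosatti--Weinkove \cite{TW15} is
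\begin{equation}\label{eq:CRF}
\frac{\partial}{\partial t}\omega(t)=-\Ric(\omega(t)),\qquad \omega(0)=\omega_0,
\end{equation}
where $\Ric(\omega)=-\ddc\log\omega^n$. Its finite time singularities, and the open problems about them, are surveyed in \cite[Sections 5 and 6]{TW22}. We study the Hermitian form of the diameter problem.

\begin{question}\label{question}
Suppose that the maximal existence time $T$ of \eqref{eq:CRF} is finite. Is $\diam(X,\omega(t))$ bounded on $[0,T)$? Is this true at least when the total volume is bounded away from zero?
\end{question}

For non-K\"ahler initial data, positive answers are known in special situations. Tosatti--Weinkove \cite[Theorem 1.3]{TW13} treated non-collapsing flows of Gauduchon metrics on surfaces, assuming that the limiting form is pulled back from the blow-down. The continuation of these flows was studied in \cite{Nie17,To18}. On certain Hopf manifolds and for special initial data, the evolving metric is itself bounded above \cite{TW15,Edw21}. In general, the Chern scalar curvature must blow up \cite{GS15}, and the singular set was studied by Dang \cite{Dang23}. For the corresponding problem at infinite time, Sun \cite{Sun26a,Sun26b} recently adapted the Green function method to metrics with torsion. In particular, \cite{Sun26b} bounds the diameter of the normalized flow on minimal surfaces of general type for every Hermitian initial metric.

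We answer both parts of Question \ref{question} negatively, and we determine how fast the volume form must degenerate for the diameter bound to fail. Throughout the paper we write
\[
\tau=1-\frac tT\in(0,1],\qquad \ell=3+|\log\tau|,
\]
and $d_t$ is the distance function of $\omega(t)$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\omega(t)$, $0\le t<T<\infty$, be a Chern-Ricci flow on a compact complex manifold of any dimension. Suppose that, for some $A>0$ and $q>2$,
\begin{equation}\label{eq:hyp}
\omega(t)^n\ge\exp\Big(-\frac{A}{\tau\,\ell^{\,q}}\Big)\,\omega_0^n .
\end{equation}
Then there are $C,\delta_0>0$ such that, for all $t\in[0,T)$, we have $\diam(X,\omega(t))\le C$ and
\begin{equation}\label{eq:distance}
d_t(x,x')\le C\big(\log|\log d_0(x,x')|\big)^{1-q/2}
\quad\text{whenever }0<d_0(x,x')\le\delta_0 .
\end{equation}
Every sequence $t_j\to T$ has a subsequence along which $(X,d_{t_j})$ converges in the Gromov-Hausdorff topology to a compact metric space.

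\item[(ii)] For every $n\ge4$ there is a compact Hermitian manifold $(X,\omega_0)$ of dimension $n$, with $X$ projective if $n\ge5$, whose Chern-Ricci flow has $T<\infty$ and satisfies
\[
\diam(X,\omega(t))\ge c\log\ell,\qquad
\int_X\omega(t)^n\ge c,\qquad
\omega(t)^n\ge\exp\Big(-\frac{C\log\ell}{\tau}\Big)\,\omega_0^n
\]
for some $c,C>0$ and all $t\in[0,T)$. In particular, the diameter tends to infinity as $t\to T$.
\end{enumerate}
\end{theorem}

By (ii), the power of $\tau$ in \eqref{eq:hyp} cannot be increased. Part (i) allows collapsing, and it assumes nothing about the torsion or the limiting class. It applies in the following two cases.

\begin{corollary}\label{cor:main}
The conclusions of Theorem \ref{thm:main}(i) hold under either of the following assumptions.
\begin{enumerate}
\item[(a)] The Chern scalar curvature satisfies $R\le C(T-t)^{-b}$ for some $b<2$.
\item[(b)] There are a holomorphic submersion $\pi:X\to Y$ with connected fibers onto a compact Hermitian manifold $(Y,\omega_Y)$, and $f\in C^\infty(X)$, such that
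\[
\omega_0-T\Ric(\omega_0)+\ddc f=\pi^*\omega_Y .
\]
\end{enumerate}
\end{corollary}

Case (a) covers every singularity with Type I scalar curvature. Case (b) extends the diameter bounds for collapsing bundles in \cite{SSW13,FZ17} to Hermitian metrics.

We now describe the three ingredients of the proof.

The first resembles an argument in \cite[Section 4.1]{Sun26b}. The Laplacian of the positive part of a Green function is a measure of bounded total variation. Pairing it with the potential bounds a Green-weighted integral of a trace, and the Cauchy-Schwarz inequality then controls the first-order terms in Green's formula. In \cite{Sun26b} this is done on the whole surface, and it relies on a lower bound for the volume form and on the decay of the torsion. We have neither, and we work on holomorphic discs, where every Hermitian metric is K\"ahler. The Green-weighted trace is then bounded by the oscillation of the potential on the disc. The principle that a modulus of continuity of the potential controls distances is due to Li \cite{Li21}. It was developed by Guedj--Guenancia--Zeriahi \cite{GGZ25} and, for Hermitian metrics, by Vu \cite{Vu}. Proposition \ref{prop:disc} is an estimate of the same kind as those in \cite{Vu}.

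The second ingredient supplies this modulus of continuity up to the singular time. Regularizing the potential at scale $\delta$ loses an amount $O(1/|\log\delta|)$ of positivity, as in B{\l}ocki--Ko{\l}odziej \cite{BK07}. Near time $T$ there may be no positivity to spare. We recover it by comparing the regularized potential at time $t$ with the true potential at time $(1-\varepsilon)t$. Such rescalings of time are familiar from \cite{GLZ20}. Here they show that continuity of the potential in time implies continuity in space (Proposition \ref{prop:space-time}).

The third ingredient is the construction in (ii). It does not use Green functions, but part (i) tells us what to look for: the potential has to drop substantially during very short time intervals. We force this by means of the torsion. On a $\mathbb P^1$-bundle with fiber variable $\rho\in\mathbb R$, we consider metrics containing a block
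\[
\begin{pmatrix} y(\rho,t)&k(\rho)\\ k(\rho)&h(\rho)+\tau\end{pmatrix},
\]
while the length of the $\rho$-axis is a multiple of $\int\sqrt{\partial_\rho y}\,d\rho$. The flow does not change $h$ and $k$, so positivity keeps $y$ above the obstacle $k^2/(h+\tau)$. Both $h$ and $k$ vanish to infinite order along the divisor $\{\rho=-\infty\}$. This leaves us free to give $k^2/h$ peaks that follow the profile of a Poincar\'e cusp. The main estimate, Proposition \ref{prop:v}, shows that $y$ cannot climb over the obstacle by short steep steps. Hence the divisor is pushed to infinite distance.

\begin{remark}
We do not decide Question \ref{question} for arbitrary Hermitian metrics in dimensions $2$ and $3$. We also do not determine the optimal logarithmic factor in \eqref{eq:hyp}.
\end{remark}

Section \ref{sec:prelim} contains the basic estimates for the flow. Section \ref{sec:potential} treats the continuity of the potential, and Section \ref{sec:green} the Green function estimates. Theorem \ref{thm:main}(i) and Corollary \ref{cor:main} are proved in Section \ref{sec:end}, and Theorem \ref{thm:main}(ii) in Section \ref{sec:example}.

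\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ may change from line to line and never depend on $t$. Put
\[
\alpha_t=\omega_0-t\Ric(\omega_0),\qquad
\varphi(\cdot,t)=\int_0^t\log\frac{\omega(t')^n}{\omega_0^n}\,dt'.
\]
Then
\begin{equation}\label{eq:potential}
\omega(t)=\alpha_t+\ddc\varphi,\qquad
\dot\varphi=\log\frac{\omega(t)^n}{\omega_0^n},\qquad \varphi(\cdot,0)=0 .
\end{equation}
The maximal existence time has the following description.

\begin{theorem}[{\cite[Theorem 1.2]{TW15}}]\label{thm:T}
The flow \eqref{eq:CRF} has a unique maximal solution, defined on $[0,T)$, where
\[
T=\sup\{t\ge0:\ \alpha_t+\ddc\psi>0\text{ for some }\psi\in C^\infty(X)\}.
\]
\end{theorem}

The next result is needed only for Corollary \ref{cor:main}(b). The existence statement is from \cite{TW10}. For the estimate, see \cite{DK12} and \cite[Section 2.1]{GL23}.

\begin{theorem}\label{thm:MA}
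Let $g\ge1$ be a smooth function with $\int_Xg^2\omega_0^n\le K$. There are a constant $c_g>0$ and $w\in C^\infty(X)$ such that
\[
\omega_0+\ddc w>0,\qquad(\omega_0+\ddc w)^n=c_g\,g\,\omega_0^n,\qquad \sup_Xw=0 .
\]
Moreover, $c_g^{-1}+\|w\|_{L^\infty}\le C(X,\omega_0,K)$.
\end{theorem}

We also record two standard consequences of the maximum principle.

\begin{lemma}\label{lem:basic}
Suppose that $T<\infty$.
\begin{enumerate}
\item[(i)] We have $\varphi\le C$ and $\dot\varphi\le C$. For $0\le t<t'<T$,
\begin{equation}\label{eq:concave}
\dot\varphi(\cdot,t)\ge\frac{\varphi(\cdot,t')-\varphi(\cdot,t)}{t'-t}-C .
\end{equation}
\item[(ii)] If $0<t_0\le T$ and $\alpha_{t_0}+\ddc\psi\ge0$ for some $\psi\in C^\infty(X)$, then $\varphi\ge-2\|\psi\|_{L^\infty}-nT$ on $X\times[0,t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Chern scalar curvature $R=\operatorname{tr}_\omega\Ric(\omega)$ satisfies $\partial_tR=\Delta_\omega R+|\Ric|^2$, so $R\ge-C$. Since $\ddot\varphi=-R$, we get $\ddot\varphi\le C$, and (i) follows by integration.

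At a spatial minimum of $\varphi-(t/t_0)\psi$ we have
\[
\omega(t)\ge\Big(1-\frac t{t_0}\Big)\omega_0+\frac t{t_0}(\alpha_{t_0}+\ddc\psi)\ge\Big(1-\frac t{t_0}\Big)\omega_0 .
\]
The time derivative of $\varphi-(t/t_0)\psi$ at that point is therefore at least $n\log(1-t/t_0)-\|\psi\|_{L^\infty}/t_0$. Integrating in time gives (ii).
\end{proof}

\section{Potential estimates}\label{sec:potential}

In this section we assume that $T<\infty$ and that $\varphi$ is bounded on $X\times[0,T)$. Constants may depend on this bound.

Fix finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $X$. Fix $A_0$ such that $\alpha_t\le A_0\ddc|z|^2$ in each $U_i$ for all $t\in[0,T]$. Then
\begin{equation}\label{eq:local}
0<\omega(t)\le\ddc(\varphi+A_0|z|^2)\quad\text{in }U_i .
\end{equation}
Let $\vartheta_\delta\ge0$ be a standard mollifier supported in the ball of radius $\delta$. For small $\delta$, let $\varphi_i=\varphi*\vartheta_\delta$ be the convolution in the coordinates of $U_i$, at fixed time. It is defined near $\overline{U_i'}$. Set
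\[
\varphi^\delta(x,t)=\sup\{\varphi(x',t):\ d_0(x,x')\le\delta\}.
\]
The following lemma is a quantitative form of an observation in \cite{BK07}.

\begin{lemma}\label{lem:charts}
There is $C_1$ such that $|\varphi_i-\varphi^\delta|\le C_1/|\log\delta|$ on $\overline{U_i'}\times[0,T)$ for all $i$ and all small $\delta$.
\end{lemma}

\begin{proof}
Fix $(x,t)$. The function $\Phi=\varphi(\cdot,t)+A_0|z|^2$ is plurisubharmonic and uniformly bounded on a coordinate ball of fixed radius about $x$. Its maximum $m(r)$ on the closed coordinate ball $B(x,r)$ is nondecreasing and convex in $\log r$. Hence, for each fixed $\lambda\ge3$,
\begin{equation}\label{eq:slope}
m(\lambda\delta)-m(\delta/\lambda)\le C_\lambda/|\log\delta| .
\end{equation}

Choose $x'\in B(x,\delta)$ with $\Phi(x')=m(\delta)$. The function $m(3\delta)-\Phi$ is nonnegative and superharmonic on $B(x',2\delta)$. Its mean on this ball is therefore at most $m(3\delta)-m(\delta)$. Since $B(x,\delta)\subset B(x',2\delta)$ and $\vartheta_\delta\le C\delta^{-2n}$, we get
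\[
0\le m(3\delta)-\Phi*\vartheta_\delta(x)\le C/|\log\delta| .
\]
For a fixed $\lambda$, the $d_0$-ball of radius $\delta$ about $x$ lies between $B(x,\delta/\lambda)$ and $B(x,\lambda\delta)$. On these balls $A_0|z|^2$ varies by $O(\delta)$. The lemma now follows from \eqref{eq:slope}.
\end{proof}

\begin{proposition}\label{prop:space-time}
There are $C_2,C>0$ such that, for all small $\delta$ and $\varepsilon=C_2/|\log\delta|$,
\[
\varphi^\delta(x,t)\le\varphi\big(x,(1-\varepsilon)t\big)+C\varepsilon\qquad\text{on }X\times[0,T).
\]
\end{proposition}

\begin{proof}
Choose smooth functions $\chi_i:U_i\to[-1,0]$ with $\chi_i=0$ on $U_i''$ and $\chi_i=-1$ on $\partial U_i'$. Put $\kappa=3C_1/|\log\delta|$ and
\[
Q_i(x,t)=(1-\varepsilon)\big(\varphi_i(x,t)+\kappa\chi_i(x)\big)-\varphi\big(x,(1-\varepsilon)t\big)-3n\varepsilon t .
\]
Fix $t_1<T$, and maximize $Q_i(x,t)$ over all $i$, all $x\in\overline{U_i'}$ and all $t\in[0,t_1]$. Let $(i,x,t)$ be a maximum point. If $x\in\partial U_i'$, choose $j$ with $x\in U_j''$. Then $Q_j(x,t)>Q_i(x,t)$ by Lemma \ref{lem:charts}, which is impossible. So $x\in U_i'$.

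Suppose that $t>0$. Let $\tilde\omega>0$ be the form obtained by convolving the coefficients of $\omega(t)$ with $\vartheta_\delta$. Since $\alpha_t$ and $\omega_0$ are uniformly smooth and $\log\det$ is concave, \eqref{eq:potential} gives
\begin{equation}\label{eq:jensen}
\alpha_t+\ddc\varphi_i\ge\tilde\omega-C\delta\omega_0,\qquad
\dot\varphi_i\le\log\frac{\tilde\omega^n}{\omega_0^n}+C\delta .
\end{equation}
We have $\alpha_{(1-\varepsilon)t}=\varepsilon\omega_0+(1-\varepsilon)\alpha_t$, and $\ddc Q_i\le0$ at $(x,t)$. Thus, at $x$,
\begin{align*}
\omega((1-\varepsilon)t)&\ge\varepsilon\omega_0+(1-\varepsilon)\big(\alpha_t+\ddc\varphi_i+\kappa\ddc\chi_i\big)\\
&\ge(1-\varepsilon)\tilde\omega+(\varepsilon-C\delta-C\kappa)\omega_0\ \ge\ (1-\varepsilon)\tilde\omega ,
\end{align*}
provided that $C_2\ge1$ is large enough. Take determinants and use \eqref{eq:jensen}. For small $\delta$ this gives
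\[
\dot\varphi_i(x,t)-\dot\varphi\big(x,(1-\varepsilon)t\big)\le-n\log(1-\varepsilon)+C\delta\le2n\varepsilon .
\]
Hence $\partial_tQ_i(x,t)\le-n\varepsilon<0$, contradicting maximality.

The maximum is therefore attained at $t=0$, where $Q_i\le0$. On $U_i''$ we obtain
\[
(1-\varepsilon)\varphi_i(x,t)\le\varphi\big(x,(1-\varepsilon)t\big)+3nT\varepsilon .
\]
Since $\varphi_i$ is bounded, Lemma \ref{lem:charts} completes the proof.
\end{proof}

\section{Green function estimates on holomorphic discs}\label{sec:green}

Let $\DD_r=\{\zeta\in\mathbb C:|\zeta|\le r\}$ and $G(\zeta)=-\log|\zeta|$. In this section gradients, Laplacians and integrals are Euclidean.

\subsection{The Green-weighted trace}
We start with the analogue on a disc of the total variation bound in \cite[Lemma 4.1]{Sun26b} and of its application to the potential.

\begin{lemma}\label{lem:weighted}
Let $0<r<1$, and let $\Phi$ be smooth and subharmonic near $\DD_{\sqrt r}$. Then
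\[
\int_{\DD_r}G\,\Delta\Phi\le4\pi\osc_{\DD_{\sqrt r}}\Phi .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(G+\frac12\log r)_+$. It is supported in $\DD_{\sqrt r}$, and $\Delta\Gamma=2\pi(\nu-\nu_0)$. Here $\nu$ is the uniform probability measure on $\partial\DD_{\sqrt r}$ and $\nu_0$ is the Dirac mass at the origin. So $\Delta\Gamma$ has total mass zero and total variation $4\pi$, whatever the value of $r$. Since $G\le2\Gamma$ on $\DD_r$,
\[
\int_{\DD_r}G\,\Delta\Phi\le2\int\Gamma\,\Delta\Phi=2\langle\Delta\Gamma,\Phi\rangle\le4\pi\osc_{\DD_{\sqrt r}}\Phi .\qedhere
\]
\end{proof}

\subsection{The first-order term in Green's formula}

\begin{proposition}\label{prop:disc}
Let $q>2$ and $0<r_0\le e^{-10}$. Let $\Phi$ be smooth and subharmonic near $\DD_{r_0}$, with
\[
\osc_{\DD_r}\Phi\le K(\log|\log r|)^{1-q}\qquad\text{for }0<r\le r_0 .
\]
Let $u$ be a Lipschitz function with $|\nabla u|^2\le\Delta\Phi$ almost everywhere. Then, for $0<r\le r_0^2$,
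\[
\Big|u(0)-\frac1{\pi r^2}\int_{\DD_r}u\Big|\le C(K,q)\,(\log|\log r|)^{1-q/2}.
\]
\end{proposition}

\begin{proof}
Put $k_0=\log|\log r|\ge2$. For $k\ge k_0$ let $\mathcal A_k=\{e^k\le G\le e^{2k}\}$. Polar coordinates give
\[
\int_{\mathcal A_k}\frac{|\nabla G|^2}{G}=2\pi k .
\]
Lemma \ref{lem:weighted}, applied with radius $\exp(-e^k)$, gives
\[
\int_{\mathcal A_k}G\,|\nabla u|^2\le4\pi K(k-\log2)^{1-q}\le Ck^{1-q}.
\]
By the Cauchy-Schwarz inequality, $\int_{\mathcal A_k}|\nabla u||\nabla G|\le Ck^{1-q/2}$. The annuli with $k=2^jk_0$, $j\ge0$, cover $\DD_r\setminus\{0\}$. Green's formula therefore yields
\[
\Big|u(0)-\frac1{2\pi}\int_0^{2\pi}u(re^{\ii\theta})\,d\theta\Big|
\le\frac1{2\pi}\int_{\DD_r}|\nabla u||\nabla G|
\le C\sum_{j\ge0}(2^jk_0)^{1-q/2}\le Ck_0^{1-q/2}.
\]
The last expression increases with $r$. Averaging over the circles of radius at most $r$ proves the proposition.
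\end{proof}

\section{End of proof of the diameter estimate}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:hyp} we have $\dot\varphi\ge-A\tau^{-1}\ell^{-q}$, and this lower bound is integrable in time. Together with Lemma \ref{lem:basic}(i), it shows that $\varphi$ is bounded.

For small $\varepsilon$, the time interval $[(1-\varepsilon)t,t]$ corresponds to a $\tau$-interval of length at most $\varepsilon$. Splitting that interval at $\tau=\sqrt\varepsilon$, we obtain
\[
\varphi\big(x,(1-\varepsilon)t\big)-\varphi(x,t)\le C|\log\varepsilon|^{1-q}+C\sqrt\varepsilon\le C|\log\varepsilon|^{1-q}.
\]
Proposition \ref{prop:space-time} now gives, for small $\delta$ and all $t<T$,
\begin{equation}\label{eq:modulus}
|\varphi(x,t)-\varphi(x',t)|\le C(\log|\log\delta|)^{1-q}\qquad\text{if }d_0(x,x')\le\delta .
\end{equation}

Let $x\ne x'$ be close to each other. They lie in a common chart $U_i'$, at coordinate distance $r$ comparable to $d_0(x,x')$. Restrict to the affine complex line through them. By \eqref{eq:local}, the restrictions of $d_t(x,\cdot)$ and $d_t(x',\cdot)$ both satisfy $|\nabla u|^2\le\Delta\Phi$, where $\Phi$ is a fixed multiple of $\varphi+A_0|z|^2$. By \eqref{eq:modulus}, Proposition \ref{prop:disc} applies to discs of this line centered at $x$ or at $x'$, with uniform constants.

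The disc $\DD(x',r)$ is contained in $\DD(x,2r)$. Averaging the triangle inequality over $\DD(x',r)$ gives
\[
d_t(x,x')\le\frac1{\pi r^2}\int_{\DD(x,2r)}d_t(x,\cdot)+\frac1{\pi r^2}\int_{\DD(x',r)}d_t(x',\cdot)
\le C(\log|\log r|)^{1-q/2}.
\]
This proves \eqref{eq:distance}. The diameter bound follows because $X$ is compact and connected.

Finally, the functions $d_t$ are bounded and equicontinuous on $X\times X$. Along a subsequence they converge uniformly to a continuous pseudo-distance. The associated metric quotient of $X$ is compact, and it is the Gromov-Hausdorff limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (a) we may assume that $1<b<2$. Integrating $\ddot\varphi=-R$ gives $\dot\varphi\ge-C\tau^{1-b}$, which implies \eqref{eq:hyp} for every $q$.

In case (b) we prove that $\dot\varphi\ge-C\ell$, which again implies \eqref{eq:hyp}. Put $u=\varphi-(1-\tau)f$, so that
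\[
\omega(t)=\hat\omega_t+\ddc u,\qquad \hat\omega_t=\tau\omega_0+(1-\tau)\pi^*\omega_Y .
\]
By Lemma \ref{lem:basic}, $u$ is bounded. Fix $t\ge T/2$, and let $u^*(x)$ be the maximum of $u(\cdot,t)$ on the fiber through $x$. This is a continuous function on $X$.

\smallskip
\textbf{Step 1: a barrier from the base.}
Through each $x'\in X$ passes a local holomorphic section $\varsigma$ of $\pi$ with $\varsigma^*\omega_0\le C_0\omega_Y$ at $\pi(x')$, where $C_0$ is uniform. Set
\[
U=\frac{1-\tau}{1-\tau+C_0\tau}\,u^*,\qquad\text{so that }|U-u^*|\le C\tau .
\]
Given $x$, take $x'$ to be a maximum point of $u(\cdot,t)$ on the fiber through $x$. Then $u(\cdot,t)\circ\varsigma\circ\pi$ touches $u^*$ from below at $x$, and its complex Hessian at $x$ is at least $-(1-\tau+C_0\tau)\pi^*\omega_Y$. Thus $U$ is touched from below at $x$ by a smooth local function $U_x$ satisfying
\begin{equation}\label{eq:support}
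\hat\omega_{t'}+\ddc U_x\ge(1-t'/T)\,\omega_0\quad\text{at }x,\qquad\text{for all }t'\in[t,T).
\end{equation}

\smallskip
\textbf{Step 2: the oscillation along the fibers.}
We use an auxiliary Monge-Amp\`ere equation, in the spirit of \cite{GPT23}. The restriction of $u(\cdot,t)/\tau$ to each fiber is $\omega_0$-plurisubharmonic. The exponential integrability estimate for such functions \cite{Tian87} follows from a local estimate on finitely many coordinate balls, so it is uniform in a smooth compact family of connected fibers. Hence there is a fixed $\gamma>0$ such that
\[
g_0=1+e^{\gamma(U-u(\cdot,t))/\tau}
\]
is uniformly bounded in $L^2(X)$. Choose a smooth $g$ with $g_0\le g\le2g_0$, and let $w$ be given by Theorem \ref{thm:MA}.

At a maximum point of $U+\tau w-u(\cdot,t)$, \eqref{eq:support} gives $\omega(t)\ge\tau(\omega_0+\ddc w)$. Since $\omega(t)^n\le C\omega_0^n$, we have $g\le C\tau^{-n}$ at that point, and so $U-u(\cdot,t)\le C\tau\ell$ there. As $w$ is bounded,
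\begin{equation}\label{eq:fiber}
U-u(\cdot,t)\le C\tau\ell\quad\text{on }X .
\end{equation}

\smallskip
\textbf{Step 3: conclusion.}
For $t'\in[t,T)$, \eqref{eq:support} shows that $\dot u\ge n\log(1-t'/T)-C$ at any spatial minimum of $u(\cdot,t')-U$. Integrating from $t$ and using \eqref{eq:fiber}, we find
\[
u(\cdot,t')\ge U-C\tau\ell\ge u(\cdot,t)-C\tau\ell ,
\]
where $\tau$ and $\ell$ still refer to the time $t$. Taking $t'=(t+T)/2$ in \eqref{eq:concave} gives $\dot\varphi(\cdot,t)\ge-C\ell$.
\end{proof}

\section{Construction of flows with unbounded diameter}\label{sec:example}

We prove Theorem \ref{thm:main}(ii) for $n=4$ and $n=5$. Higher dimensions follow by taking the product of the fivefold with flat elliptic curves.

\subsection{The manifolds}
Let $L$ be a Hermitian holomorphic line bundle over a compact complex manifold $Z$ of dimension $n-1$, and let $X=\mathbb P(\mathcal O\oplus L)$. Set $\rho=\log|\cdot|^2$ on the complement $X^\circ$ of the zero section in $L$. Then $X\setminus X^\circ$ consists of the two divisors $E_\pm=\{\rho=\pm\infty\}$. We omit pullbacks from the notation.

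We need smooth semipositive $(1,1)$-forms $\beta_1,\dots,\beta_{n-1}$ of rank one on $Z$, with positive sum, that have the following properties.
\begin{enumerate}
\item[(P1)] There are constants $\lambda_i,r_i$ with $\ddc\rho=\sum\lambda_i\beta_i$ on $X^\circ$ and $\Ric(\sum\beta_i)=\sum r_i\beta_i$ on $Z$.
\item[(P2)] There is a smooth real $(1,1)$-form $\Xi$ on $X^\circ$, invariant under positive dilations of $L$, such that locally
\[
\beta_1=\ii\eta_1\wedge\bar\eta_1,\quad \beta_2=\ii\eta_2\wedge\bar\eta_2,\quad
\Xi=\ii(\eta_1\wedge\bar\eta_2+\eta_2\wedge\bar\eta_1)
\]
for some smooth $(1,0)$-forms $\eta_1,\eta_2$.
\end{enumerate}

\emph{The case $n=4$.} Let $Z$ be the product of an elliptic curve and the Hopf surface $(\mathbb C^2\setminus\{0\})/(w\sim2w)$. Let $L$ be pulled back from a negative line bundle of constant curvature on the elliptic curve. Then $\ddc\rho=\ii\eta_1\wedge\bar\eta_1$ for a holomorphic $1$-form $\eta_1$ on the curve. Put
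\[
\eta_2=\frac{w_1dw_2-w_2dw_1}{|w|^2},\qquad \eta_3=\partial\log|w|^2,\qquad\beta_i=\ii\eta_i\wedge\bar\eta_i .
\]
The $\eta_i$ are globally defined, so (P2) holds. The form $\beta_2+\beta_3=|w|^{-2}\ddc|w|^2$ is the standard Hopf metric. Its Chern-Ricci form is $2\ddc\log|w|^2=2\beta_2$, as in \cite{TW15}. Thus (P1) holds with
\begin{equation}\label{eq:data4}
(\lambda_i)=(1,0,0),\qquad(r_i)=(0,2,0).
\end{equation}

\emph{The case $n=5$.} Let $Z$ be the full flag manifold of $SO(5)$, with positive roots
\[
\gamma_1=e_1+e_2,\qquad\gamma_2=e_1,\qquad\gamma_3=e_2,\qquad\gamma_4=e_1-e_2 .
\]
We use the following standard facts (see \cite[Chapter 8]{Besse}). Each weight $\nu$ defines a homogeneous Hermitian holomorphic line bundle $L_\nu$. As a smooth homogeneous bundle, $T^{1,0}Z=\bigoplus L_{\gamma_i}$. The curvature form of $L_\nu$ is $\sum\langle\nu,\gamma_i^\vee\rangle\beta_i$, where $\beta_i$ is a suitably normalized invariant semipositive form of rank one on the $i$th summand.

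The coroots are $e_1+e_2$, $2e_1$, $2e_2$ and $e_1-e_2$, and $K_Z^{-1}=L_{3e_1+e_2}$. Take $L=L_{-e_2}$. Then $X$ is projective, and (P1) holds with
\begin{equation}\label{eq:data5}
(\lambda_i)=(1,0,2,-1),\qquad(r_i)=(4,6,2,2).
\end{equation}
A local form $\eta_i$ with $\beta_i=\ii\eta_i\wedge\bar\eta_i$ is a unit section of $L_{-\gamma_i}$. So $\eta_1\wedge\bar\eta_2$ is a unit section of $L_{\gamma_2-\gamma_1}=L$. The pullback of $L$ to $X^\circ$ has the tautological unit section $\xi\mapsto\xi/|\xi|$, and this gives (P2).

From now on we treat the two cases together. We set
\[
T=\frac1{r_2}\le\frac12,\qquad\tau=1-r_2t,\qquad y_-(t)=1+(1-r_1)(t-T).
\]
Lemma \ref{lem:existence} will show that $T$ is the singular time. We have $y_-=1-\tau/2$ in case \eqref{eq:data4} and $y_-=1+\tau/2$ in case \eqref{eq:data5}.

\subsection{The initial metric}
A prime denotes $\partial/\partial\rho$. Fix a smooth nonincreasing weight $s(\rho)$ with $s=-\rho$ for $\rho\le-4$ and $s=3$ for $\rho\ge0$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
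\[
\varepsilon_j=\exp(-j4^j),\qquad a(\rho)=\sum_{j\ge1}\varepsilon_j\,\chi(-\rho/4^j)^2,\qquad h=a^2 .
\]
The function $h$ is nondecreasing, $0<h\le1/2$, and $h$ is constant for $\rho\ge-4$. Its derivatives vanish outside the disjoint intervals
\[
I_j=\{4^j\le-\rho\le2\cdot4^j\},\qquad j\ge1 .
\]
On $I_j$ we have $a\ge\varepsilon_j\chi(-\rho/4^j)^2$, so $|a'|\le C\varepsilon_j^{1/2}a^{1/2}$ and $|a''|\le C\varepsilon_j$. Hence
\begin{equation}\label{eq:h}
|h'|\le C\varepsilon_j^{1/2}h^{3/4},\qquad|h''|\le C\varepsilon_jh^{1/2}\qquad\text{on }I_j .
\end{equation}

Next, choose a smooth $b:(0,\infty)\to[-1,1]$ with $b(4x)=b(x)$, $b=-1$ on $[1,2]$, and $b(3)=1$. Choose a smooth function $\mu(\rho)\ge0$ such that
\[
\mu^2=1+\frac{b(s)}s\ \text{ for }\rho\le-4,\qquad \mu\le1\ \text{ for }\rho\ge-4,\qquad\mu=0\ \text{ for }\rho\ge0 .
\]
Put $M=\mu^2$ and $k=a\mu$, so that $k^2=hM$. Then
\begin{equation}\label{eq:M}
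M\le\min\Big(\frac54,\,1+\frac1s\Big),\qquad|M'|\le\frac C{s^2},\qquad|M''|\le\frac C{s^3},\qquad M=1-\frac1s\ \text{ on each }I_j .
\end{equation}

Let $\sigma=e^\rho/(1+e^\rho)$, which is a smooth function on $X$. Call a function of $\rho$ \emph{regular} if it is a smooth function of $\sigma\in[0,1]$, or equivalently if it extends smoothly to $X$. As $\rho\to-\infty$, the functions $h$ and $k$ and all their derivatives are $O(e^{m\rho})$ for every $m$. For $\rho\ge0$, $h$ is constant and $k=0$. Therefore $h$ and $k^2$ are regular. The derivatives of $\Xi$ grow at most like powers of $e^{-\rho}$ near $E_-$, so $k\Xi$ extends by zero to a smooth form on $X$.

We add this form to the ansatz of Calabi \cite{Cal82}, which was used for the K\"ahler-Ricci flow in \cite{SW11}. For a regular function $y$ with values in $[1/2,11/2]$ and for $t\in[0,T]$, set
\begin{equation}\label{eq:ansatz}
\omega[y,t]=y'\ii\partial\rho\wedge\bar\partial\rho+y\beta_1+(h+\tau)\beta_2+k\,\Xi+\sum_{i\ge3}p_i\beta_i,
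\end{equation}
where
\[
p_i=20+\lambda_iy+(\lambda_ir_1-r_i)t\in[8,32].
\]
Write
\[
D=(h+\tau)y-hM,\qquad P=\prod_{i\ge3}p_i .
\]
The form $\sigma'\ii\partial\rho\wedge\bar\partial\rho$ is smooth and semipositive on $X$, and positive along the $\mathbb P^1$-fibers. So $\omega[y,t]$ is a smooth form on $X$. For $t<T$ it is a Hermitian metric exactly when $dy/d\sigma>0$ and $D>0$ for all $\sigma\in[0,1]$.

By (P1), we have
\begin{equation}\label{eq:shift}
\omega[y,t]+\ddc\psi=\omega[y+\psi',t]\qquad\text{for regular }\psi .
\end{equation}
In terms of a local holomorphic fiber coordinate $\xi$ on $L$, the volume form $\omega[y,t]^n$ is a constant multiple of
\[
y'DP\,|\xi|^{-2}\ii d\xi\wedge d\bar\xi\wedge\beta_1\wedge\dots\wedge\beta_{n-1}.
\]
Hence, on $X^\circ$,
\begin{equation}\label{eq:ricci}
\Ric(\omega[y,t])=-\ddc\log(y'DP)+\sum r_i\beta_i .
\end{equation}
It follows that $\omega[y(\cdot,t),t]$ solves the Chern-Ricci flow when
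\begin{equation}\label{eq:y}
\partial_ty=\big(\log(y'DP)\big)'-r_1 .
\end{equation}

Finally, put
\[
\hat y_t=y_-(t)+(4-2t)\sigma,\qquad\omega_0=\omega[\hat y_0,0].
\]
This is a Hermitian metric, because $D\ge(h+1)/2-5h/4>0$ at $t=0$. Let $F_0$ be the regular function $\log(4DP)$ associated with $\omega_0$. Since $\partial_t\hat y_t=(\log\sigma')'-r_1$, formula \eqref{eq:ricci} gives
\begin{equation}\label{eq:alpha}
\alpha_t=\omega[\hat y_t,t]+t\ddc F_0 .
\end{equation}

\begin{lemma}\label{lem:existence}
The flow starting at $\omega_0$ has maximal existence time $T=1/r_2$. It has the form $\omega(t)=\omega[y(\cdot,t),t]$, where $y$ solves \eqref{eq:y} and
\begin{equation}\label{eq:range}
y'>0,\qquad D>0,\qquad y(-\infty,t)=y_-(t),\qquad 4\le y(+\infty,t)\le11/2 .
\end{equation}
Moreover, $\dot\varphi\ge-C\tau^{-1}\log\ell$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the flow exists on $[0,T)$.}
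Fix $t<T$. Let $N\ge0$ be the least integer with $h(-4^{N+1})\le\tau/2$. Since $a(-4^{j})\le2\varepsilon_{j}$ for $j\ge1$, we have $N\le C\log\ell$. Consider the regular function
\[
\psi=\sum_{j=0}^N2\cdot4^{-j}\log\frac{1+e^{\rho+4^{j+1}}}{1+e^\rho},\qquad 0\le\psi\le8(N+1),
\]
and set
\[
\underline y=\hat y_t+\psi'=y_-(t)+\Big(4-2t-\sum_{j=0}^N2\cdot4^{-j}\Big)\sigma(\rho)+\sum_{j=0}^N2\cdot4^{-j}\sigma(\rho+4^{j+1}).
\]
The coefficient of $\sigma(\rho)$ is at least $1/3$, so $d\underline y/d\sigma>0$ on $[0,1]$.

We check that $\underline y>hM/(h+\tau)$. If $\rho\le-4^{N+1}$, the right side is at most $5/12$, while $\underline y\ge1/2$. Otherwise, let $j\in\{0,\dots,N\}$ be least with $\rho\ge-4^{j+1}$. Then $s\ge4^j$ and $\sigma(\rho+4^{j+1})\ge1/2$. Using $h+\tau\le2$ and \eqref{eq:M}, we get
\[
\underline y>1-\frac\tau2+\frac1s\ge\frac h{h+\tau}+\frac1s\ge\frac{hM}{h+\tau}.
\]
By \eqref{eq:shift} and \eqref{eq:alpha}, we conclude that
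\begin{equation}\label{eq:sub}
\alpha_t+\ddc(\psi-tF_0)=\omega[\underline y,t]>0,\qquad\|\psi-tF_0\|_{L^\infty}\le C\log\ell .
\end{equation}
Theorem \ref{thm:T} shows that the flow exists on $[0,T)$.

\smallskip
\textbf{Step 2: the ansatz is preserved.}
For a regular $\varphi$, put $u=\varphi+tF_0$ and $y=\hat y_t+u'$. Equation \eqref{eq:potential} becomes
\[
\partial_tu=\log\Big(4-2t+\frac{u''}{\sigma'}\Big)+\log(DP).
\]
Regard $u$ as a rotationally invariant function on $\mathbb P^1$. Then $u''/\sigma'$ is its Fubini-Study Laplacian, and $u'$ is its derivative along a smooth vector field. So this is a smooth, rotationally invariant, strictly parabolic equation on $\mathbb P^1$. It can be solved for a short time from any regular datum for which $\omega[y,t]>0$.

By uniqueness on $X$, if $\varphi$ is regular at some time in $[0,T)$, it stays regular slightly beyond that time. Depending only on $\rho$ is also a closed condition in time. Thus $\varphi$ is regular on all of $[0,T)$, and \eqref{eq:y} holds. Positivity of the metric and $u'(\pm\infty)=0$ give \eqref{eq:range}.

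On $E_-$ we have $h=k=0$, so the coefficient of $\beta_2$ there is $\tau$. It tends to zero as $t\to T$, and the flow does not extend past $T$.

\smallskip
\textbf{Step 3: the volume form.}
Apply \eqref{eq:sub} at the time $t_0=(t+3T)/4$. Lemma \ref{lem:basic}(ii) gives $\varphi(\cdot,t')\ge-C\log\ell$ for $t'=(t+T)/2$, where $\ell$ refers to the time $t$. Since $\varphi\le C$, the last assertion follows from \eqref{eq:concave}.
\end{proof}

\subsection{An upper bound of Poincar\'e type}
Write $v=y'$. We have no useful lower bound for $D$ where $y$ is pressed against the obstacle. This is why $h$ was chosen to vary only on the intervals $I_j$, where the obstacle lies well below $y$.

\begin{lemma}\label{lem:ratios}
There is $C_3\ge1$ such that $\Theta=C_3\tau^{-1/4}s^{-1}$ satisfies
\[
\frac{|h'|}{D}\le\Theta,\qquad\frac{|h'|}{h+\tau}\le\Theta,\qquad\frac{|h''|}{D}\le\Theta^2\qquad\text{on }\mathbb R\times[0,T).
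\]
\end{lemma}

\begin{proof}
The left sides vanish outside $\bigcup I_j$. On $I_j$ we have $s\ge4$ and $M=1-1/s$. Also $y\ge1-\tau/2\ge1/2$ and $h\le1/2$. Hence
\[
D=\tau y+h(y-M)\ge\frac\tau2+h\Big(\frac1s-\frac\tau2\Big)\ge\frac{h+\tau}s .
\]
By \eqref{eq:h}, the first two quotients are at most $Cs\varepsilon_j^{1/2}\tau^{-1/4}$, and the third is at most $Cs\varepsilon_j\tau^{-1/2}$. It remains to note that $s^4\varepsilon_j$ is bounded on $I_j$, independently of $j$.
\end{proof}

\begin{proposition}\label{prop:v}
We have $v\le Cs^{-2}$ on $\mathbb R\times[0,T)$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:y} gives
\begin{equation}\label{eq:v}
\partial_tv=(\log v)''+(\log D)''+(\log P)''.
\end{equation}
Let $Q=\log(s^2v)$. On each compact subinterval of $[0,T)$ we have $v=O(e^{-|\rho|})$, so $Q$ attains its spatial maximum. By \eqref{eq:M} we can fix $\Lambda\ge1$ with $|M'|\le\Lambda/(2s^2)$.

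Consider a spatial maximum point of $Q$ at which $s^2v\ge\Lambda$. There $Q'=0$ and $Q''\le0$. Together with \eqref{eq:M}, this gives
\begin{equation}\label{eq:atmax}
|v'|\le\frac{Cv}s,\qquad(\log v)''\le\frac C{s^2}\le Cv,\qquad|M'|\le\frac v2,\qquad|M''|\le\frac{Cv}s .
\end{equation}
In particular,
\[
(\log P)''\le\sum_{i\ge3}\frac{\lambda_iv'}{p_i}\le Cv .
\]

To estimate $(\log D)''$, we compute
\begin{align*}
D'&=(h+\tau)v-hM'+h'(y-M),\\
D''&=(h+\tau)v'-hM''+2h'(v-M')+h''(y-M).
\end{align*}
Put $W=(h+\tau)v/D>0$. Recall that $|y-M|\le C$ and $s^{-1}\le\Theta$. From \eqref{eq:atmax} and Lemma \ref{lem:ratios} we obtain
\[
\frac{D'}D\ge\frac W2-C\Theta,\qquad\frac{D''}D\le CW\Theta+C\Theta^2 .
\]
The first inequality implies $(D'/D)^2\ge W^2/8-C\Theta^2$. Therefore, however large $W$ is,
\[
(\log D)''\le-\frac{W^2}8+CW\Theta+C\Theta^2\le C\Theta^2\le C\tau^{-1/2}v .
\]

Substituting these bounds into \eqref{eq:v}, we find that $\partial_tQ\le C\tau^{-1/2}$ at every spatial maximum where $Q\ge\log\Lambda$. The function $Q(\cdot,0)$ is bounded above and $\int_0^T\tau^{-1/2}dt<\infty$. The maximum principle now bounds $Q$ from above on $\mathbb R\times[0,T)$.
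\end{proof}

\subsection{The diameter and the volume}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Lemma \ref{lem:existence} gives $T<\infty$ and the lower bound for the volume form. Integrating Proposition \ref{prop:v} from $-\infty$, we also have
\begin{equation}\label{eq:yupper}
y(\rho,t)\le1+\frac\tau2+\frac C{|\rho|}\qquad\text{for }\rho\le-4 .
\end{equation}

\smallskip
\textbf{Step 1: the total volume.}
By \eqref{eq:yupper} there is $\rho_*$, independent of $t$, with $y(\rho_*,t)\le2$. On the set $\{y\ge2\}$ we therefore have $\rho\ge\rho_*$, and so $D\ge h(y-M)\ge\frac34h(\rho_*)$. Since $y(+\infty,t)\ge4$,
\[
\int_X\omega(t)^n=c\int_{\mathbb R}vDP\,d\rho\ge c\,h(\rho_*)\int_{\{y\ge2\}}v\,d\rho\ge2c\,h(\rho_*)>0 .
\]

\smallskip
\textbf{Step 2: the obstacle.}
Let $t$ be close to $T$, and let $J\ge1$ be the largest integer with $\tau\le4^{-J-2}\varepsilon_{J+1}^2$. Maximality gives $|\log\tau|\le CJ4^J$, so $J\ge c\log\ell$.

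At the points $\rho_j=-3\cdot4^j$ we have $h\ge\varepsilon_{j+1}^2$ and $M=1+4^{-j}/3$. Since $D>0$, it follows that for $1\le j\le J$,
\[
y(\rho_j,t)>\frac{hM}{h+\tau}\ge\big(1-4^{-j-2}\big)\Big(1+\frac{4^{-j}}3\Big)\ge1+4^{-j-1}.
\]
Given $\rho\ge\rho_J$, let $j\ge1$ be least with $\rho\ge\rho_j$. Then $s(\rho)\ge3\cdot4^{j-1}$. As $y$ is increasing, $y-1\ge3/(16s)$ at $\rho$. Proposition \ref{prop:v} now gives
\begin{equation}\label{eq:lip}
\sqrt v\le C(y-1)\qquad\text{for }\rho\ge\rho_J .
\end{equation}

\smallskip
\textbf{Step 3: the distance between the two divisors.}
By \eqref{eq:ansatz} and $D>0$, we have $\omega(t)\ge v\ii\partial\rho\wedge\bar\partial\rho$. So every path from $E_-$ to $E_+$ has length at least $c\int_{\mathbb R}\sqrt v\,d\rho$. Using \eqref{eq:lip},
\[
d_t(E_-,E_+)\ge c\int_{\rho_J}^\infty\frac{y'}{y-1}\,d\rho=c\log\frac{y(+\infty,t)-1}{y(\rho_J,t)-1}.
\]
The numerator is at least $3$. By \eqref{eq:yupper} and $\tau\le4^{-J}$, the denominator is at most $C4^{-J}$. Hence
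\[
\diam(X,\omega(t))\ge cJ-C\ge c'\log\ell
\]
for $t$ close to $T$. After decreasing $c'$, the bound $\diam(X,\omega(t))\ge c'\log\ell$ holds on all of $[0,T)$.
\end{proof}

\end{document}
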